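\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Deg}{{\mathrm{Deg}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal growth condition in Karp's theorem]{The optimal growth condition in Karp's Liouville theorem on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which growth bounds for the $L^p$ norms on intrinsic balls force a non-negative subharmonic function on a weighted graph to be constant. The only geometric hypothesis is a completeness condition along rays. The jump size and the weighted degree on balls may be unbounded, and the graph need not be locally finite. Karp's integral condition is sufficient when the jumps grow at most linearly, and it fails for every faster rate. For unrestricted jumps, the necessary and sufficient condition is given by an explicit recursion, and it depends on $p$. We also find the optimal class of functions that can replace $t^p$ near $p=1$, and we give applications to $L^p$ generators and harmonic maps.
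\end{abstract}
\maketitle

\section{Introduction}

On a complete Riemannian manifold, a non-negative subharmonic function $f$ in $L^p$, $p\in(1,\infty)$, is constant by a theorem of Yau \cite{Yau76}. Karp \cite{Karp82} showed that it is enough to have
\begin{equation}\label{e:Karp}
\int_R^\infty\frac{r}{\|f1_{B_r}\|_p^p}\,dr=\infty\qquad\mbox{for all }R>0,
\end{equation}
and Sturm \cite{Sturm94} carried this over to strongly local Dirichlet forms. After a series of results for normalized graph Laplacians, see Hua-Jost \cite{HJ} and the references there, Hua-Keller \cite[Theorem~1.1]{HK} proved Karp's theorem for weighted graphs with an intrinsic metric. They make two assumptions: the jump size is finite, and the weighted degree is bounded on balls. Yau's theorem is known without the first assumption \cite{Keller15}, \cite[Corollary~4.5]{KLS}. For Karp's theorem both assumptions remain in the recent survey \cite[Theorem~4.6]{KLS}, and the version for regular Dirichlet forms by Hua-Keller-Lenz-Schmidt \cite[Theorem~1.3]{HKLS} asks for finite jump size and precompact balls. In this paper we drop the first assumption, weaken the second, and find the growth condition that is necessary and sufficient in this generality.

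We now state the results; the definitions are collected in Section~\ref{s:setup}. All graphs are connected. For an intrinsic metric $\rho$ and a base point $o$ we write $|x|=\rho(o,x)$, $B_r=\{x\mid |x|\le r\}$ and $\rho_1(x)=1\vee|x|$. A \emph{ray} is an infinite path of pairwise distinct vertices. We call $\rho$ \emph{ray complete} if every ray $(x_n)$ satisfies
\begin{equation}\label{e:complete}
\sum_{n}\Big(\rho(x_n,x_{n+1})+m(x_n)+\frac1{\Deg(x_n)}\Big)=\infty .
\end{equation}
This holds if the weighted degree $\Deg$ is bounded on balls. It also holds if all rays have infinite length, or if all rays have infinite measure.

Let $p\in(1,\infty)$ and let $V:[1,\infty)\to(0,\infty)$ be non-decreasing. Put $V_k=V(2^k)$ for $k\ge0$ and $V_{-1}=0$. Given $a>0$, define two sequences by $U_0=a$, $M_{-1}=0$ and
\begin{equation}\label{e:recursion}
M_k=M_{k-1}+\frac{V_k-V_{k-1}}{U_k^p},\qquad U_{k+1}=U_k+\frac{4^k}{M_k},\qquad k\ge0 .
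\end{equation}
We call $V$ \emph{$p$-admissible} if $(M_k)$ is bounded for every $a>0$. One may think of $U_k$ as the value at distance $2^k$ of the most slowly growing subharmonic function that $V$ permits, and of $M_k$ as the volume of the ball of radius $2^k$. Our main result is the following.

\begin{thm}[Optimal $L^p$ Liouville theorem]\label{t:main}
Let $p\in(1,\infty)$ and let $V:[1,\infty)\to(0,\infty)$ be non-decreasing. The following are equivalent.
\begin{itemize}
\item[(i)] $V$ is $p$-admissible.
\item[(ii)] On every weighted graph with a ray complete intrinsic metric, every non-negative subharmonic function $f$ with $\|f1_{B_r}\|_p^p=O(V(r))$ is constant.
\item[(iii)] On every locally finite weighted graph with an intrinsic metric whose balls are finite, every harmonic function $f$ with $\|f1_{B_r}\|_p^p\le V(r)$, $r\ge1$, is constant.
\end{itemize}
\end{thm}

For regular $V$, such as $r^2\log r$ or $r^2\log r\log\log r$ for large $r$, we recover Karp's condition with no hypothesis on the jumps.

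\begin{cor}[Regular growth]\label{c:regular}
Assume in addition that $V(t)\le C(t/r)^qV(r)$ for some $q<2p$ and all $t\ge r\ge1$. Then $V$ is $p$-admissible if and only if $\int_1^\infty r/V(r)\,dr=\infty$.
\end{cor}

For irregular growth a new threshold appears. Condition \eqref{e:Karp} holds as soon as $\|f1_{B_r}\|_p^p\le Cr^2$ along some sequence of radii tending to infinity. For unrestricted jumps it matters how sparse these radii are.

\begin{cor}[Quadratic growth along a sequence]\label{c:sparse}
Let $1<\beta<p$ and $R_i\nearrow\infty$ with $R_{i+1}\le R_i^{\beta}$. On a weighted graph with a ray complete intrinsic metric, every non-negative subharmonic function $f$ with $\|f1_{B_{R_i}}\|_p^p=O(R_i^2)$ is constant. For $\beta=p$ the statement is false.
\end{cor}

Our second result is an integral criterion which takes the actual jumps of the graph into account and goes beyond powers of $f$. A \emph{gauge} is a non-decreasing function $\Phi:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. Let $N_r$ consist of the vertices of $B_r$ and their neighbors, and let
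$$w_r(x)=\frac{r^2}{(r\vee|x|)^2},\qquad r>0 .$$

\begin{thm}[Karp's theorem with tails]\label{t:tails}
Let a weighted graph with a ray complete intrinsic metric be given, and let $\Phi$ be a gauge with $\int_1^\infty dt/\Phi(t)<\infty$. A non-negative subharmonic function $f$ is constant if
$$\int_R^\infty\frac{r}{\|\Phi(fw_r)1_{N_r}\|_1}\,dr=\infty\qquad\mbox{for all }R>0 .$$
\end{thm}

\begin{cor}[Linearly growing jumps]\label{c:linear}
Assume in addition that $\rho(x,y)\le C(1+|x|)$ for all $x\sim y$. Then Theorem~\ref{t:tails} holds with $\|\Phi(f)1_{B_r}\|_1$ in the denominator. In particular, every non-negative subharmonic function satisfying \eqref{e:Karp} for some $p\in(1,\infty)$ is constant.
\end{cor}

The linear rate cannot be improved.

\begin{thm}[Failure of Karp's theorem for superlinear jumps]\label{t:jumps}
Let $p\in(1,\infty)$ and let $\omega:[0,\infty)\to[1,\infty)$ tend to infinity. There is a two-sided infinite line graph with an intrinsic metric whose balls are finite and which satisfies $\rho(x,y)\le\omega(|x|)(1+|x|)$ for all $x\sim y$, together with a non-constant harmonic function $f$, such that
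$$\liminf_{r\to\infty}r^{-2}\|f1_{B_r}\|_p^p=0 .$$
In particular, $f$ satisfies \eqref{e:Karp}.
\end{thm}

\begin{remark}
(a) Corollary~\ref{c:linear} contains \cite[Theorem~1.1]{HK}, which is the case of bounded jumps, bounded degree on balls and $\Phi(t)=t^p$.

(b) Some graphs have a ray complete intrinsic metric although $\Deg$ is unbounded on a ball of every intrinsic metric. On the other hand, ray completeness cannot be replaced by completeness of the metric space $(X,\rho)$, even for path metrics. See Example~\ref{ex:complete} for both facts.

(c) Theorem~\ref{t:main} characterizes the growth bounds that work on all ray complete graphs. We do not claim that ray completeness is necessary on an individual graph, and we do not treat the general Dirichlet forms of \cite{HKLS}.
\end{remark}

There is no $L^p$ Liouville theorem for $p\le1$, see \cite[Section~4]{HK}. The next theorem locates the borderline. Parts (a) and (b) are modelled on results of Nadirashvili \cite{Nad} for manifolds. For $\Phi(t)=t^p$ and under the two assumptions above, part (a) is proven in \cite{HK}.

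\begin{thm}[Yau's theorem near and below $L^1$]\label{t:Yau}
Let $\Phi$ be a gauge. In {\rm(a)} and {\rm(b)}, let $f$ be a non-negative subharmonic function on a weighted graph with a ray complete intrinsic metric.
\begin{itemize}
\item[(a)] If $\int_1^\infty dt/\Phi(t)<\infty$ and $\Phi(f)\in L^1(X,m\rho_1^{-2})$, then $f$ is constant.
\item[(b)] If $\int_1^\infty dt/\Phi(t)=\infty$, $\Phi(f)\in L^1(X,m)$ and $\int_1^{1\vee f(x)}dt/\Phi(t)\le C\rho_1^2(x)$ for all $x$, then $f$ is constant.
\item[(c)] If $\int_1^\infty dt/\Phi(t)=\infty$, then there is a line graph with an intrinsic metric of finite jump size and finite balls that carries a non-constant harmonic function $f$ with $\Phi(|f|)\in L^1(X,m)$.
\end{itemize}
\end{thm}

Thus Yau's theorem holds for $\Phi(t)=t\log^{1+\eps}(2+t)$ and fails for $\Phi(t)=t\log(2+t)$. It holds in $L^1$ for functions $f\le e^{C\rho_1^2}$, and in $L^p$, $0<p<1$, for functions $f\le C\rho_1^{2/(1-p)}$.

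We give two applications. The first extends \cite[Corollary~1.4]{HK}. It also removes local finiteness from the self-adjointness criterion \cite[Theorem~2]{HKMW}, once completeness is understood as infinite length of all rays.

\begin{cor}[Domain of the generators]\label{c:domain}
On a weighted graph with a ray complete intrinsic metric,
$$D(L_p)=\{u\in L^p(X,m)\cap F(X)\mid\Delta u\in L^p(X,m)\},\qquad p\in(1,\infty).$$
If $\Delta C_c(X)\subseteq L^2(X,m)$, then $\Delta$ is essentially self-adjoint on $C_c(X)$.
\end{cor}

The second strengthens the version of Karp's theorem for harmonic maps in \cite{HK}, where the general conclusion is boundedness.

\begin{cor}[Harmonic maps]\label{c:maps}
Let $u$ be a harmonic map from a weighted graph with a ray complete intrinsic metric into an Hadamard space $(Y,d)$. Suppose that, for some $y\in Y$, the function $f=d(u(\cdot),y)$ satisfies $\|f1_{B_r}\|_p^p=O(V(r))$ with a $p$-admissible $V$, or satisfies the hypotheses of Theorem~\ref{t:tails} or Theorem~\ref{t:Yau}~{\rm(a)}. Then $u$ is constant.
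\end{cor}

Our proofs use no cut-off functions. A non-constant subharmonic function increases along some ray, an observation used by Keller-Lenz \cite{KL}. We choose this ray at random by following the current of $f$, and then estimate in one dimension. Representing a flow by random paths is classical, see \cite[Chapter~3]{LP}. Gu-Hao-Huang-Sun \cite{GHHS1,GHHS2} recently combined such decompositions with estimates along paths to obtain volume criteria for Lane-Emden inequalities and for stochastic completeness on locally finite graphs. The additional ingredients here are the treatment of long jumps in Lemma~\ref{l:key} and the comparison of the random ray with the recursion \eqref{e:recursion} in Lemma~\ref{l:comparison}.

Section~\ref{s:setup} fixes the setting. In Section~\ref{s:proofs} we prove Theorem~\ref{t:tails}, the sufficiency part of Theorem~\ref{t:main} and the first three corollaries. Section~\ref{s:counter} contains the necessity part and the proof of Theorem~\ref{t:jumps}. Theorem~\ref{t:Yau} is proven in Section~\ref{s:L1}, and the applications in Section~\ref{s:applications}. The letter $C$ stands for constants whose value may vary.

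\section{Set-up and preliminaries}\label{s:setup}

\subsection{Weighted graphs}
We use the setting of \cite{KL,HK}. A \emph{weighted graph} $(X,\mu,m)$ consists of a countable set $X$, a measure $m:X\to(0,\infty)$ and a symmetric function $\mu:X\times X\to[0,\infty)$ with $\mu_{xx}=0$ and $\sum_y\mu_{xy}<\infty$ for all $x$. Two vertices are \emph{neighbors}, $x\sim y$, if $\mu_{xy}>0$. The \emph{weighted degree} is $\Deg(x)=\frac1{m(x)}\sum_y\mu_{xy}$. We write $\|\cdot\|_p$ for the norm of $L^p(X,m)$ and $C_c(X)$ for the finitely supported functions.

\subsection{Laplacians and (sub)harmonic functions}
Let $F(X)$ be the space of all $f:X\to\R$ with $\sum_y\mu_{xy}|f(y)|<\infty$ for all $x$, and let
$$\Delta f(x)=\frac1{m(x)}\sum_{y\in X}\mu_{xy}(f(x)-f(y)),\qquad f\in F(X).$$
A function $f\in F(X)$ is \emph{harmonic} if $\Delta f=0$ and \emph{subharmonic} if $\Delta f\le0$. If $(\Delta+\alpha)f=0$ for some $\alpha\ge0$, then $f_+$ and $f_-$ are subharmonic. Indeed, $\Delta f_+\le\Delta f\le0$ where $f>0$, and $\Delta f_+\le0$ where $f_+=0$.

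The closure of the form $\frac12\sum_{x,y}\mu_{xy}(f(x)-f(y))^2$ on $C_c(X)$ gives rise to contraction semigroups $e^{-tL_p}$ on $L^p(X,m)$, $p\in[1,\infty)$. Each $L_p$ is a restriction of $\Delta$, see \cite{KL}.

\subsection{Intrinsic metrics}
A pseudo metric $\rho:X\times X\to[0,\infty)$ is \emph{intrinsic} if
$$\sum_{y\in X}\mu_{xy}\rho^2(x,y)\le m(x),\qquad x\in X .$$
Its \emph{jump size} is $\sup_{x\sim y}\rho(x,y)$. Given $\mu$ and a metric $\rho$, we call the measure for which equality holds the \emph{minimal measure}. A ray of finite length stays in a ball, so \eqref{e:complete} holds whenever $\Deg$ is bounded on balls. In particular, it holds whenever balls are finite.

\begin{example}\label{ex:complete}
(a) Take a graph with a ray complete intrinsic metric and a vertex $z$. Increase $m(z)$ by one and attach leaves $y_k$, $k\ge1$, to $z$ with $\mu_{zy_k}=2^{-k}$ and $m(y_k)=4^{-k}$. Giving the new edges the lengths $2^{-k}$, we obtain an intrinsic metric. It is ray complete because a leaf can only be the first vertex of a ray. However, every intrinsic metric satisfies $\rho(z,y_k)\le1$, while $\Deg(y_k)=2^k$.

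(b) Let $X=\{0\}\cup\{2^{-n}\mid n\ge0\}$, with edge weights $3^n$ between $2^{-n}$ and $2^{-n-1}$, and $2^{-n-3}$ between $0$ and $2^{-n}$. The Euclidean distance is a path metric for which $X$ is compact, and the minimal measure is finite. Let $f(0)=0$ and $f(x)=2-x$ for $x\neq0$. At $x\ne0$, the neighbors other than $0$ contribute at least $1/4$ to $\sum_y\mu_{xy}(f(y)-f(x))$, and the vertex $0$ contributes at least $-1/4$. So $f$ is non-negative, subharmonic, non-constant and in every $L^p(X,m)$.
\end{example}

\subsection{Admissible growth functions}
We record two necessary conditions for admissibility.

\begin{lemma}\label{l:admissible}
If $V$ is $p$-admissible, then
$$\sum_{k\ge0}4^{-pk}V_k<\infty\qquad\mbox{and}\qquad\int_1^\infty\frac r{V(r)}\,dr=\infty .$$
\end{lemma}
\begin{proof}
We have $U_k\le a+4^k/M_0\le C4^k$. Hence
$$(1-4^{-p})\sum_k4^{-pk}V_k=\sum_k4^{-pk}(V_k-V_{k-1})\le C\sup_kM_k<\infty .$$
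Suppose the integral is finite. Then $S=\sum_k4^k/V_k<\infty$, and we choose $a$ with $(2a)^pS\le a$. As $(U_k)$ increases, $M_k\ge V_k/U_k^p$, so $U_{k+1}\le U_k+U_k^p4^k/V_k$. By induction, $U_k\le2a$ for all $k$. Thus $M_k\ge V_k/(2a)^p\to\infty$, contrary to admissibility.
\end{proof}

\section{Proofs for subharmonic functions}\label{s:proofs}

\subsection{The random ray}
Let $f$ be a non-constant, non-negative subharmonic function and let $\rho$ be an intrinsic metric. For a ray $(x_n)_{n\ge0}$ along which $f$ strictly increases we write
$$f_n=f(x_n),\quad r_n=|x_n|,\quad\delta_n=f_{n+1}-f_n,\quad\ell_n=\rho(x_n,x_{n+1}),\quad c_n=\frac{\ell_n^2}{\delta_n}.$$

\begin{lemma}\label{l:ray}
There are $J>0$, a vertex $x_0$ with $f(x_0)>0$, and a random ray $(x_n)$ starting at $x_0$ along which $f$ strictly increases, such that for all $g:X\to[0,\infty)$
\begin{align}
\EE\sum_{n\ge0}c_n\big(g(x_n)+g(x_{n+1})\big)&\le\frac1J\|g\|_1,\label{e:edges}\\
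\EE\sum_{n\ge1}\frac{g(x_n)}{\Deg(x_n)}&\le\frac1J\|gf\|_1.\label{e:vertices}
\end{align}
\end{lemma}
\begin{proof}
Let $I(x,y)=\mu_{xy}(f(y)-f(x))_+$, $I^+(x)=\sum_yI(x,y)$ and $I^-(x)=\sum_yI(y,x)$. Both sums are finite as $f\in F(X)$, and $I^+-I^-=-m\Delta f\ge0$. By connectedness there is $x_0$ with $I^-(x_0)>0$. Then $f(x_0)>0$ and $J:=I^+(x_0)>0$.

Let $(x_n)$ be the Markov chain that starts at $x_0$ and has transition probabilities $I(x,y)/I^+(x)$. It is defined for all times, because $I(x,y)>0$ implies $I^+(y)\ge I^-(y)>0$. Since $f$ strictly increases in each step, the trajectory is a ray.

Let $h_N(x)=\sum_{n\le N}\PP(x_n=x)$. We claim that $h_N\le I^+/J$. This is clear for $N=0$, and it is clear at $x_0$, where $h_N=1$. For $y\ne x_0$, induction gives
$$h_{N+1}(y)=\sum_{x:\,I^+(x)>0}h_N(x)\frac{I(x,y)}{I^+(x)}\le\frac{I^-(y)}J\le\frac{I^+(y)}J .$$
Consequently, the ray steps from $x$ to $y$ with probability at most $I(x,y)/J$. The left side of \eqref{e:edges} is therefore at most
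$$\frac1J\sum_{x,y:\,f(y)>f(x)}\mu_{xy}\rho^2(x,y)(g(x)+g(y))\le\frac1J\sum_xg(x)\sum_y\mu_{xy}\rho^2(x,y)\le\frac1J\|g\|_1 .$$
Finally, $y\neq x_0$ is visited with probability at most $I^-(y)/J\le f(y)m(y)\Deg(y)/J$, which gives \eqref{e:vertices}.
\end{proof}

From now on $(x_n)$ denotes this random ray. Note that $f_0$ and $r_0$ are not random. The next lemma is the only place where ray completeness enters.

\begin{lemma}\label{l:escape}
Let $\rho$ be ray complete and let $\Phi$ be a gauge with $\int_1^\infty dt/\Phi(t)<\infty$. If $\Phi(f)$ is integrable over $B_R\cap\{f\ge f_0\}$ for every $R$, then $\sup_nr_n=\infty$ almost surely.
\end{lemma}
\begin{proof}
Fix $R$ and let $S=B_R\cap\{f\ge f_0\}$. For $t\ge f_0$ we have $t/\Phi(t)\le2\int_{f_0/2}^\infty ds/\Phi(s)$. So $1+f\le C\Phi(f)$ on $S$, and both $m(S)$ and $\|f1_S\|_1$ are finite. Consider the event that the ray stays in $B_R$, and hence in $S$. On this event $\sum_nm(x_n)\le m(S)<\infty$. Moreover, almost surely on this event, $\sum_n1/\Deg(x_n)<\infty$ by \eqref{e:vertices} with $g=1_S$, and
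$$\Big(\sum_n\ell_n\Big)^2\le\sum_nc_n\Phi(f_{n+1})\sum_n\frac{\delta_n}{\Phi(f_{n+1})}\le\sum_nc_n\Phi(f_{n+1})\int_{f_0}^\infty\frac{dt}{\Phi(t)}<\infty$$
by \eqref{e:edges} with $g=\Phi(f)1_S$. By \eqref{e:complete}, the event has probability zero.
\end{proof}

\subsection{The key estimate}
For a realization of the ray with $\sup_nr_n=\infty$, let $n(r)=\min\{n\mid r_n>r\}$ be the exit time of $B_r$. For a gauge $\Phi$ put
$$\cW(r)=\sum_{n<n(r)}c_n\Big(\Phi(f_n)+\Phi\big(f_{n+1}w_r(x_{n+1})\big)\Big).$$

\begin{lemma}\label{l:key}
Every realization with $\sup_nr_n=\infty$ satisfies
\begin{align}
\sum_{0\le j\le k,\ 2^j\ge2r_0}\ \frac{4^{j-1}}{\sum_{n<n(2^j)}c_n}&\le f_{n(2^k)}-f_0,\qquad k\ge0,\label{e:key1}\\
\int_{2r_0}^\infty\frac r{\cW(r)}\,dr&\le8\int_{f_0}^\infty\frac{dt}{\Phi(t/2)}.\label{e:key2}
\end{align}
\end{lemma}
\begin{proof}
Let $s_n=\max_{j\le n}r_j$, so that $s_{n+1}-s_n\le\ell_n$. Let $q_n(r)$ be the length of $[s_n,s_{n+1}]\cap[r/2,r]$ divided by $\ell_n$, with $q_n=0$ if $\ell_n=0$. For $r\ge2r_0$ we have $\sum_{n<n(r)}\ell_nq_n(r)=r/2$. Since $\ell_n^2=c_n\delta_n$, the Cauchy-Schwarz inequality gives, for arbitrary $\phi_n>0$,
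\begin{equation}\label{e:CS}
\frac{r^2}4\le\Big(\sum_{n<n(r)}c_n\phi_n\Big)\Big(\sum_{n<n(r)}\frac{\delta_nq_n^2(r)}{\phi_n}\Big).
\end{equation}
Take $\phi_n=1$ and $r=2^j$, divide by the first factor and sum over $j$. As $\sum_jq_n(2^j)\le1$, this proves \eqref{e:key1}.

Now take $\phi_n=\phi_n(r)=\Phi(f_n)+\Phi(f_{n+1}w_r(x_{n+1}))$, and put $H_n=\int_{f_n}^{f_{n+1}}dt/\Phi(t/2)$. By \eqref{e:CS}, the estimate \eqref{e:key2} follows once we show
$$\int_0^\infty\frac{\delta_nq_n^2(r)}{\phi_n(r)}\,\frac{dr}r\le2H_n\qquad\mbox{for all }n .$$
We may assume $s_{n+1}>s_n$, since otherwise $q_n=0$. Then $s:=s_{n+1}=r_{n+1}$, and $q_n(r)=0$ unless $s_n<r<2s$.

For $s\le r<2s$ we have $q_n(r)\le1$ and $\phi_n(r)\ge\Phi(f_{n+1})$. This range contributes at most $\delta_n\log2/\Phi(f_{n+1})\le H_n$.

For $s_n<r<s$ we have $q_n(r)\le(r-s_n)/(s-s_n)\le r/s$ and $\phi_n(r)\ge\Phi(f_n\vee t)$, where $t=f_{n+1}r^2/s^2$. Changing variables to $t$, we see that this range contributes at most
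$$\frac{\delta_n}{2f_{n+1}}\int_0^{f_{n+1}}\frac{dt}{\Phi(f_n\vee t)}\le\frac12\Big(\frac{\delta_n\wedge f_n}{\Phi(f_n)}+\int_{f_n}^{f_{n+1}}\frac{dt}{\Phi(t)}\Big)\le H_n .$$
In the last step we used $\Phi(t/2)\le\Phi(f_n)$ for $f_n\le t\le f_n+\delta_n\wedge f_n$.
\end{proof}

\subsection{Proof of Karp's theorem with tails}

\begin{proof}[Proof of Theorem~\ref{t:tails}]
Suppose $f$ is not constant. The function $W(r)=\|\Phi(fw_r)1_{N_r}\|_1$ is non-decreasing, so the hypothesis implies that it is finite everywhere. As $w_r=1$ on $B_r$, Lemma~\ref{l:escape} applies. For $n<n(r)$ we have $x_n\in B_r$ and $x_{n+1}\in N_r$. Hence \eqref{e:edges} with $g=\Phi(fw_r)1_{N_r}$ gives $\EE\cW(r)\le W(r)/J$. By Jensen's inequality and \eqref{e:key2},
$$J\int_{2r_0}^\infty\frac r{W(r)}\,dr\le\EE\int_{2r_0}^\infty\frac r{\cW(r)}\,dr\le8\int_{f_0}^\infty\frac{dt}{\Phi(t/2)}<\infty ,$$
which contradicts the hypothesis.
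\end{proof}

\subsection{A comparison lemma}
Each realization of the ray will produce a solution of \eqref{e:recursion} for a random growth function, which is controlled by $V$ only in the mean. The next lemma shows that this control suffices. The blocks in its proof are modelled on the discretizing sequences for concave functions used in interpolation theory, see \cite{BK}.

\begin{lemma}\label{l:comparison}
Let $V$ be $p$-admissible and $A,b>0$. Let $0=\cM_{-1}<\cM_0\le\cM_1\le\ldots$ be real random variables and $\cU_k=b+\sum_{0\le j<k}4^j/\cM_j$. If
$$\EE\sum_{j=0}^k\cU_j^p(\cM_j-\cM_{j-1})\le AV_k\qquad\mbox{for all }k\ge0,$$
then $\sup_k\cM_k<\infty$ with positive probability.
\end{lemma}
\begin{proof}
Let $\theta_i=\theta_0(3/2)^{i/p}$, where $\theta_0\ge1$ is so large that $56A\sum_{i\ge0}\theta_i^{1-p}<1$. Let $(U_k,M_k)$ solve \eqref{e:recursion} with $a=b/(2\theta_0)$. Define $\sigma_0=0$ and
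$$\sigma_{i+1}=\inf\{k\mid U_k\ge2U_{\sigma_i}\mbox{ and }M_k\ge2M_{\sigma_i}\},\qquad P_i=\{k\mid\sigma_i\le k<\sigma_{i+1}\},$$
where only indices $i$ with $\sigma_i<\infty$ are considered. The blocks $P_i$ partition the non-negative integers. Put $\Theta_k=\theta_i$ for $k\in P_i$, and
$$\cN_k=\sum_{j=0}^k\Big(\frac{\cU_j}{\Theta_jU_j}\Big)^p(\cM_j-\cM_{j-1}),\qquad\cG_k=b+\sum_{0\le j<k}\frac{4^j}{\cN_j}.$$

\emph{Step 1: the mean of $\cN_k$.} The weights $(\Theta_jU_j)^{-p}$ are deterministic and decreasing. Summation by parts and the hypothesis therefore give
$$\EE\cN_k\le A\sum_{j=0}^k\frac{V_j-V_{j-1}}{(\Theta_jU_j)^p}=A\sum_{j=0}^k\Theta_j^{-p}(M_j-M_{j-1}).$$
Let $k\in P_i$. The block $P_i$ contributes at most $\theta_i^{-p}M_k$ to the last sum. A block $P_l$ with $l<i$ contributes at most $\theta_l^{-p}M_{\sigma_{l+1}}\le2(3/4)^{i-l}\theta_i^{-p}M_k$. Hence
\begin{equation}\label{e:mean}
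\EE\cN_k\le7A\theta_i^{-p}M_k,\qquad k\in P_i .
\end{equation}

\emph{Step 2: good events.} Let
\begin{align*}
\Omega_i&=\{\cG_{\sigma_i}\ge2\theta_iU_{\sigma_i}\},\\
\Omega_i'&=\{\cN_j\le M_{\sigma_i}/\theta_i\mbox{ for all }j\in P_i\mbox{ with }M_j<2M_{\sigma_i}\}.
\end{align*}
Since $(\cN_j)$ is non-decreasing, \eqref{e:mean}, monotone convergence and Markov's inequality show that $\Omega_i'$ fails with probability at most $14A\theta_i^{1-p}$. The event $\Omega_0$ is certain by the choice of $a$. For $i\ge1$ let
$$D=\sum_{j\in P_{i-1}}\frac{4^j}{M_j}=U_{\sigma_i}-U_{\sigma_{i-1}}\ge\frac12U_{\sigma_i}.$$
By Cauchy-Schwarz, $D^2\le\cG_{\sigma_i}\sum_{j\in P_{i-1}}4^j\cN_j/M_j^2$. So \eqref{e:mean} yields
$$\EE\frac1{\cG_{\sigma_i}}\le\frac{7A\theta_{i-1}^{-p}}D\le\frac{21A\theta_i^{-p}}{U_{\sigma_i}},$$
and $\Omega_i$ fails with probability at most $42A\theta_i^{1-p}$. By the choice of $\theta_0$, the intersection $\Omega$ of all $\Omega_i$ and $\Omega_i'$ has positive probability.

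\emph{Step 3: on $\Omega$ we have $\cG_k\ge\Theta_kU_k$ for all $k$.} Let $k\in P_i$. If $U_k<2U_{\sigma_i}$, then $\cG_k\ge\cG_{\sigma_i}\ge\theta_iU_k$. Otherwise $M_k<2M_{\sigma_i}$, because $k<\sigma_{i+1}$. Then $\cN_j\le M_j/\theta_i$ for $\sigma_i\le j<k$, and so
$$\cG_k\ge2\theta_iU_{\sigma_i}+\theta_i(U_k-U_{\sigma_i})\ge\theta_iU_k .$$

\emph{Step 4: conclusion.} We work on $\Omega$. Suppose $\cU_j\ge\cG_j$ for all $j\le k$, which is true for $k=0$. By Step~3, $\cU_j\ge\Theta_jU_j$ for $j\le k$. Thus $\cN_j\ge\cM_j$ for $j\le k$, and consequently $\cU_{k+1}\ge\cG_{k+1}$. By induction, $\cM_k\le\cN_k$ for all $k$ on $\Omega$. Finally, $\EE\sup_k\cN_k\le7A\sup_kM_k<\infty$ by \eqref{e:mean} and admissibility.
\end{proof}

\subsection{Proof of the optimal Liouville theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}, {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}]
The second implication follows by applying (ii) to $f_+$ and $f_-$. For the first, let $V$ be $p$-admissible. Suppose that $f$ is a non-constant, non-negative subharmonic function with
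$$v(r):=\|f1_{B_r}\|_p^p\le CV(r),\qquad r\ge1 .$$
We use $\Phi(t)=t^p$ throughout. By Lemma~\ref{l:escape}, $\sup_nr_n=\infty$ almost surely.

\emph{Step 1: $\sum_nc_n<\infty$ with positive probability.} Let $b=f_0/2$ and choose a constant $K>0$ with $\sum_{j\ge0,\,2^j<2r_0}4^j\le bK$. Put $n_{-1}=0$, $\cM_{-1}=0$ and, for $k\ge0$,
$$n_k=n(2^k),\qquad\cM_k=K+4\sum_{n<n_k}c_n,\qquad\cU_k=b+\sum_{0\le j<k}\frac{4^j}{\cM_j}.$$
By \eqref{e:key1} and the choice of $K$, we have $\cU_k\le2b+(f_{n_{k-1}}-f_0)=f_{n_{k-1}}$. As $f_n$ increases,
$$\sum_{j=0}^k\cU_j^p(\cM_j-\cM_{j-1})\le b^pK+4\sum_{n<n_k}c_nf_n^p .$$
By \eqref{e:edges} with $g=f^p1_{B_{2^k}}$, the right side has mean at most $b^pK+4v(2^k)/J$. This is at most $AV_k$ for a constant $A$, so Lemma~\ref{l:comparison} gives the claim.

\emph{Step 2: long jumps.} Call the $n$-th step \emph{long} if $r_{n+1}>2(r_n\vee1)$. For a long step, $f_{n+1}\ge\delta_n=\ell_n^2/c_n\ge r_{n+1}^2/(4c_n)$. With $g=f^p\rho_1^{-2p}$ this gives
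\begin{equation}\label{e:long}
c_ng(x_{n+1})\ge4^{-p}c_n^{1-p}.
\end{equation}
By Lemma~\ref{l:admissible}, $\|g\|_1\le\sum_{k\ge0}4^{-p(k-1)}v(2^k)<\infty$. So $c_ng(x_{n+1})\to0$ almost surely by \eqref{e:edges}. In view of \eqref{e:long}, almost every realization with $\sum_nc_n<\infty$ has only finitely many long steps. By Step~1 there is thus a constant $R\ge1\vee2r_0$ such that the event $\Omega$ that all long steps end in $B_R$ has positive probability.

\emph{Step 3: conclusion.} On $\Omega$ we have $x_n,x_{n+1}\in B_{2r}$ whenever $r\ge R$ and $n<n(r)$. Hence $\EE[\cW(r)1_\Omega]\le v(2r)/J$ for $r\ge R$ by \eqref{e:edges}. By Cauchy-Schwarz, $\PP(\Omega)^2\le\EE[\cW(r)1_\Omega]\,\EE[1/\cW(r)]$. Together with \eqref{e:key2} this gives
$$J\,\PP(\Omega)^2\int_R^\infty\frac r{v(2r)}\,dr\le\EE\int_R^\infty\frac r{\cW(r)}\,dr<\infty .$$
So $\int_1^\infty r/V(r)\,dr<\infty$, which contradicts Lemma~\ref{l:admissible}.
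\end{proof}

The remaining implication (iii)$\Rightarrow$(i) is proven by a direct construction in Section~\ref{s:necessity}.

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:regular}]
Necessity of the integral condition is part of Lemma~\ref{l:admissible}. Conversely, if $\|f1_{B_r}\|_p^p=O(V(r))$, then for $r\ge1$
$$\|fw_r\|_p^p\le C\sum_{j\ge0}4^{-pj}V(2^{j+1}r)\le CV(r),$$
because $q<2p$. If the integral diverges, Theorem~\ref{t:tails} therefore gives statement (ii) of Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sparse}]
Round the radii down to powers of two, discard repetitions and initial terms, and increase $\beta$ slightly. We may then assume $R_i=2^{k_i}$ with positive integers $k_i<k_{i+1}\le\beta k_i$. Let $\tau_i=R_i^2$ and let $V(r)=\tau_i$, where $i$ is minimal with $r\le R_i$. Then $\|f1_{B_r}\|_p^p=O(V(r))$, so it suffices to show that $V$ is $p$-admissible.

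Fix $a>0$ and put $y_i=M_{k_i}/\tau_i$. From $M_k\le V_k/a^p$ we get $U_{k_i+1}-U_{k_i}=1/y_i\ge a^p$. So $U_k\to\infty$, whence $M_k=o(V_k)$ and $y_i\to0$. Since $V_k=\tau_{i+1}$ for $k_i<k\le k_{i+1}$ and $U_{k_i+1}\ge1/y_i$, we have
\begin{equation}\label{e:sparse}
M_{k_{i+1}}-M_{k_i}\le\tau_{i+1}y_i^p,\qquad\mbox{that is,}\qquad y_{i+1}\le\frac{\tau_i}{\tau_{i+1}}y_i+y_i^p .
\end{equation}
Let $\eps^{p-1}=1/2$. As $y_i\to0$, there are an index $i$ and $\alpha\in(0,1/2]$ with $y_i\le\eps\tau_i^{-\alpha}$. By \eqref{e:sparse} and $4\tau_i\le\tau_{i+1}\le\tau_i^p$, this inequality passes from $i$ to $i+1$. Thus $y_i=O(\tau_i^{-\alpha})$.

Any bound $y_i=O(\tau_i^{-\alpha})$ gives $M_{k_{i+1}}-M_{k_i}=O(\tau_{i+1}^{1-\alpha p/\beta})$ by \eqref{e:sparse}. If $\alpha p/\beta>1$, then $(M_k)$ is bounded. If $\alpha p/\beta<1$, summation gives $y_i=O(\tau_i^{-\alpha p/\beta})$ and we repeat the argument. The case of equality can be avoided by decreasing the initial $\alpha$. As $p/\beta>1$, finitely many repetitions show that $(M_k)$ is bounded.

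For $\beta=p$ let $R_i=2^{p^i}$ and define $V$ as above. Then $V(2R_i)\ge R_i^{2p}$, so $V$ is not $p$-admissible by Lemma~\ref{l:admissible}. Theorem~\ref{t:main} provides a non-constant harmonic function $f$ with $\|f1_{B_{R_i}}\|_p^p\le R_i^2$, and one of $f_\pm$ is a counter-example.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:linear}]
There is $\kappa\ge1$ with $N_r\subseteq B_{\kappa r}$ for all $r\ge1$. Hence $\|\Phi(fw_r)1_{N_r}\|_1\le\|\Phi(f)1_{B_{\kappa r}}\|_1$, and Theorem~\ref{t:tails} applies.
\end{proof}

\section{Optimality and counter-examples}\label{s:counter}

In this section $X$ is a symmetric subset of $\R$ with finite balls, $o=0$, $\rho$ is the Euclidean distance and $m$ is the minimal measure.

\subsection{Necessity of admissibility}\label{s:necessity}

\begin{proof}[Proof of Theorem~\ref{t:main}, {\rm(iii)}$\Rightarrow${\rm(i)}]
Suppose that $M_k\to\infty$ for some $a>0$. Let $S=\{k\ge0\mid M_k>M_{k-1}\}$, which contains $0$. For $s\in\R$ let $\kappa(s)\in S$ be the index $k$ with $M_{k-1}<e^s\le M_k$. For $j<k$ in $S$ let $I_{jk}$ be the Lebesgue measure of
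$$\{s\in\R\mid\kappa(s)=j,\ \kappa(s+1)=k\}.$$
Put $h_0=1$ and $h_k=1\wedge\log(M_k/M_{k-1})$ for $k\ge1$. Since $\kappa^{-1}(k)$ is the interval $(\log M_{k-1},\log M_k]$, we have
\begin{equation}\label{e:flow}
\sum_{l>k}I_{kl}=h_k\quad\mbox{for }k\in S,\qquad\sum_{j<k}I_{jk}=h_k\quad\mbox{for }k\in S\setminus\{0\}.
\end{equation}
Moreover, $I_{jk}>0$ implies $M_{k-1}<eM_j$.

Let $X=\{0\}\cup\{\pm2^k\mid k\in S\}$, $f(0)=0$ and $f(\pm2^k)=\pm U_k$. Define symmetric edge weights by
$$\mu_{0,1}=\mu_{0,-1}=\frac1a,\qquad\mu_{2^j,2^k}=\mu_{-2^j,-2^k}=\frac{I_{jk}}{U_k-U_j},\quad j<k,$$
and let all other weights vanish. The graph is connected by \eqref{e:flow}, and it is locally finite because $M_k\to\infty$. The function $f$ is harmonic at $0$ by symmetry, and at all other vertices by \eqref{e:flow} and $\mu_{0,1}f(1)=h_0$.

If $I_{jk}>0$, then $U_k-U_j\ge4^{k-1}/M_{k-1}$ gives
$$\mu_{2^j,2^k}(2^k-2^j)^2\le4M_{k-1}I_{jk}\le4e(M_j\wedge M_k)I_{jk}.$$
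Hence $m(\pm2^k)\le8eM_kh_k$ for $k\in S\setminus\{0\}$. Since $1\wedge\log t\le2(1-1/t)$ for $t\ge1$, we obtain $m(\pm2^k)\le C(M_k-M_{k-1})$, and after enlarging $C$ this also holds for $k=0$. For $2^k\le r<2^{k+1}$ it follows that
$$\|f1_{B_r}\|_p^p\le2C\sum_{j=0}^kU_j^p(M_j-M_{j-1})=2CV_k\le2CV(r).$$
So a small multiple of $f$ violates (iii).
\end{proof}

\subsection{Line graphs with superlinear jumps}\label{s:line}
Let $0=t_0<t_1<\ldots$ tend to infinity and let $0=u_0<u_1<\ldots$ be given. On $X=\{\pm t_n\mid n\ge0\}$ join $t_n$ to $t_{n+1}$, and $-t_n$ to $-t_{n+1}$, by edges of weight $1/(u_{n+1}-u_n)$. Then $f(\pm t_n)=\pm u_n$ is harmonic. The minimal measure is given by $m(0)=2d_0$ and $m(\pm t_n)=d_{n-1}+d_n$ for $n\ge1$, where
$$d_n=\frac{(t_{n+1}-t_n)^2}{u_{n+1}-u_n}.$$

\begin{proof}[Proof of Theorem~\ref{t:jumps}]
We construct the sequences in stages $i=1,2,\ldots$. Suppose they are defined up to the index $l$. Let $u=u_l+1$ and $\Lambda=2(iu^p)^{1/2}\ge2$. Choose an integer $N\ge1$ such that $N^2\ge\sum_{j<l}d_j$ and $\omega\ge\Lambda$ on $[N,\infty)$. With $n=l+N$, put
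$$t_{l+j}=t_l+j,\quad u_{l+j}=u_l+\frac jN\quad(1\le j\le N),\qquad t_{n+1}=\Lambda t_n,\quad u_{n+1}=u+iu^p .$$
Since $t_n\ge N$, all new edges satisfy the required bound on the jumps. Furthermore, $\sum_{j<n}d_j\le2N^2\le2t_n^2$ and $d_n\le t_{n+1}^2/(iu^p)$. For $r<t_{n+1}$ we get
$$\|f1_{B_r}\|_p^p\le2u^p\Big(2\sum_{j<n}d_j+d_n\Big)\le\frac{8u^pt_{n+1}^2}{\Lambda^2}+\frac{2t_{n+1}^2}i=\frac{4t_{n+1}^2}i .$$
Thus $r^{-2}\|f1_{B_r}\|_p^p\le16/i$ for $t_{n+1}/2\le r<t_{n+1}$. This proves the claim on the lower limit as well as \eqref{e:Karp}.
\end{proof}

\section{Liouville theorems near and below $L^1$}\label{s:L1}

\begin{proof}[Proof of Theorem~\ref{t:Yau}]
In (a) and (b) we suppose that $f$ is not constant and use the random ray of Lemma~\ref{l:ray}.

(a) Let $\eps_n=\ell_n/\rho_1(x_{n+1})$ and $g=\Phi(f)\rho_1^{-2}$. By Cauchy-Schwarz and \eqref{e:edges}, almost surely
$$\Big(\sum_n\eps_n\Big)^2\le\sum_nc_ng(x_{n+1})\int_{f_0}^\infty\frac{dt}{\Phi(t)}<\infty .$$
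Since $(1-\eps_n)\rho_1(x_{n+1})\le\rho_1(x_n)$, the sequence $(r_n)$ is bounded. This contradicts Lemma~\ref{l:escape}.

(b) The hypotheses imply that $f$ is bounded on balls and that $m(\{f\ge f_0\})<\infty$. So Lemma~\ref{l:escape} applies with the gauge $t^2$, and $\sup_nr_n=\infty$ almost surely. By \eqref{e:edges}, almost surely $T_n=\sum_{j\ge n}c_j\Phi(f_{j+1})\to0$. For $N>n$,
$$(r_N-r_n)^2\le\Big(\sum_{n\le j<N}\ell_j\Big)^2\le T_n\int_{f_0}^{f_N}\frac{dt}{\Phi(t)}\le CT_n(1\vee r_N)^2 .$$
Letting $N\to\infty$ along a subsequence with $r_N\to\infty$, we find $1\le CT_n$ for all $n$, a contradiction.

(c) We use the line graph of Section~\ref{s:line} with
$$u_n=n,\qquad t_{n+1}-t_n=\frac1{\Phi(n+1)S_n},\qquad S_n=\sum_{j=0}^n\frac1{\Phi(j+1)} .$$
The jump size is at most one, and $S_n\to\infty$ by assumption. The Abel-Dini theorem states that then $\sum_n1/(\Phi(n+1)S_n^\gamma)$ diverges for $\gamma=1$ and converges for $\gamma>1$. Hence $t_n\to\infty$ and
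\[
\|\Phi(|f|)\|_1\le4\sum_n\Phi(n+1)d_n=4\sum_n\frac1{\Phi(n+1)S_n^2}<\infty .\qedhere
\]
\end{proof}

\section{Applications to generators and harmonic maps}\label{s:applications}

\begin{proof}[Proof of Corollary~\ref{c:domain}]
Let $h\in L^p(X,m)\cap F(X)$ satisfy $(\Delta+1)h=0$. Then $h_\pm$ are constant by Theorem~\ref{t:Yau}~(a), and so $h=-\Delta h=0$. Now let $u\in L^p(X,m)\cap F(X)$ with $\Delta u\in L^p(X,m)$. As $L_p$ is a restriction of $\Delta$, we may take $h=u-(L_p+1)^{-1}(\Delta+1)u$ and obtain $u\in D(L_p)$. The other inclusion is immediate.

Assume $\Delta C_c(X)\subseteq L^2(X,m)$. Testing with indicator functions of vertices shows that every $h\in L^2(X,m)$ orthogonal to $(\Delta+1)C_c(X)$ lies in $F(X)$ and solves $(\Delta+1)h=0$. So $(\Delta+1)C_c(X)$ is dense, and the non-negative symmetric operator $\Delta|_{C_c(X)}$ is essentially self-adjoint.
\end{proof}

Let $P_x(z)=\mu_{xz}/\sum_{z'}\mu_{xz'}$. As in \cite[Section~6]{HK}, a map $u$ into an Hadamard space $(Y,d)$ is called \emph{harmonic} if, for every $x$, the push forward $u_*P_x$ has a finite first moment and its barycenter is $u(x)$. We use two known facts. First, $d(u(\cdot),y)$ is then subharmonic for every $y\in Y$, see \cite[Section~6.1]{HK}. Second, the barycenter $b$ of a probability measure $\nu$ with finite first moment satisfies the variance inequality \cite[Proposition~4.4]{Sturm03}
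$$\int_Y\big(d^2(y,\xi)-d^2(b,\xi)\big)\,\nu(d\xi)\ge d^2(y,b),\qquad y\in Y .$$

\begin{proof}[Proof of Corollary~\ref{c:maps}]
By the respective theorem, $d(u(\cdot),y)$ is equal to a constant $c$. The variance inequality for $\nu=u_*P_x$ becomes
$$c^2-\sum_zP_x(z)\,d^2(u(x),u(z))\ge c^2 .$$
Hence $u(z)=u(x)$ for all $z\sim x$, and $u$ is constant by connectedness.
\end{proof}

\end{document}
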